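\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\left\langle #1 \;\middle|\; #2 \right\rangle}
\newcommand{\contact}{\#}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\arr}{Arr}

\begin{document}

\title{The cones of the brick polytope, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

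\begin{abstract}
The brick polytope of a sorting network is the convex hull of the brick vectors of its pseudoline arrangements. Pilaud \& Santos proved that its cone at any brick vector is generated by the arcs of the corresponding contact graph, so that its vertices are given by the acyclic arrangements.

In this paper, we derive this theorem from a pigeonhole argument: the $n-1$ crossings on a pseudoline leave just enough room for the $n-1$ other pseudolines to change sides. The proof applies to all sorting networks and all arrangements, and its only external ingredient is Farkas' lemma.

\medskip
\noindent
{\sc keywords.}
brick polytope $\cdot$ sorting networks $\cdot$ pseudoline arrangements $\cdot$ contact graphs
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

This paper deals with the local structure of \defn{brick polytopes}. Pilaud \& Santos~\cite{PilaudSantos} introduced these polytopes to study the flips on the pseudoline arrangements of a sorting network, a model of Pilaud \& Pocchiola~\cite{PilaudPocchiola} which covers triangulations, pseudotriangulations and multitriangulations. The associahedra of Hohlweg \& Lange~\cite{HohlwegLange} are the best known examples.

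Each arrangement~$\Lambda$ on a network~$\cN$ has a brick vector~$\omega(\Lambda)$ and a directed contact graph~$\Lambda^\contact$, whose definitions are recalled in Section~\ref{sec:definitions}. The main theorem of~\cite{PilaudSantos} relates these two objects:

\begin{theorem}[{\cite[Theorem~3.13]{PilaudSantos}}]\label{theo:cones}
For any sorting network~$\cN$ and any pseudoline arrangement~$\Lambda \in \arr(\cN)$,
$$\cone\set{\omega(\Lambda')-\omega(\Lambda)}{\Lambda' \in \arr(\cN)} = \cone\set{e_j-e_i}{(i,j) \in \Lambda^\contact}.$$
\end{theorem}

The original proof treats irreducible networks, and goes through the facets of the right-hand cone, which it describes by minimal directed cuts. For each cut, it joins~$\Lambda$ to an optimal arrangement by induction on the number of levels. At each step, the first pseudolines of both arrangements are pushed to a common position by a series of flips, in a direction which depends on their side of the cut. The arrangements on the facet are then identified using the connectivity theorem of~\cite{PilaudPocchiola}.

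Later proofs are set in the subword complexes of Knutson \& Miller~\cite{KnutsonMiller}. Pilaud \& Stump~\cite{PilaudStump} treated the root independent ones, which for networks means that the contact graphs are forests. Jahn \& Stump~\cite{JahnStump} obtained the full statement for all finite Coxeter groups, from a study of the cones of Bruhat intervals. Recently, Li~\cite{Li} gave a wall-crossing argument which requires the flip directions to form a basis, possibly after a lift. It reaches the networks on which two pseudolines never have more than one contact.

In this paper, we replace these arguments by a single count, presented in Section~\ref{subsec:barrier}. Draw a curve just above a pseudoline of an arrangement. It cuts the horizontal lines of the network exactly $n-1$ times. If it cannot be passed anywhere else, then in \emph{every} arrangement these $n-1$ passages are taken by the $n-1$ pseudolines whose endpoints it separates, and the remaining pseudoline is trapped below it. It follows at once that an arrangement is determined by any linear extension of its contact graph (Section~\ref{subsec:sorted}), and Farkas' lemma then yields Theorem~\ref{theo:cones} (Section~\ref{subsec:cones}). We need no description of facets, no connectivity theorem, no irreducible components, no induction on networks, and neither the weak nor the Bruhat order. We deduce the vertices and the faces of the brick polytope in Section~\ref{subsec:faces}.

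Several ingredients around this count are known. The effect of a flip on the brick vector, and the idea of using flips which preserve a linear function, come from~\cite{PilaudSantos}. The uniqueness statement of Section~\ref{subsec:sorted} appears in greater generality in~\cite[Proposition~4.12]{JahnStump} and in the work of Bergeron, Cartier, Ceballos \& Pilaud~\cite{BCCP}, and the route from such a statement to the cones is that of~\cite{JahnStump, Li}. We examine the pseudolines in the order of a linear extension, as do the insertion algorithms of~\cite{Pilaud, BCCP}, which place them one by one in extreme position on the particular networks coming from pipe dreams. Our contribution is the count of Lemma~\ref{lem:barrier}, which to our knowledge is new, and the resulting proof. It is specific to sorting networks, and we make no claim about other Coxeter groups. None of the results quoted in this discussion is assumed below.


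\section{Arrangements, bricks and flips}\label{sec:definitions}

\subsection{Pseudoline arrangements and their brick vectors}

We keep the terminology of~\cite{PilaudSantos}. A \defn{network}~$\cN$ consists of $n$ horizontal \defn{levels}, numbered upwards, and of $m$ disjoint vertical \defn{commutators}, each connecting two consecutive levels. Its bounded cells are its \defn{bricks}. After a slight horizontal shift, the commutators have distinct abscissae, and we call them~$c_1,\dots,c_m$ from left to right. They divide the plane into vertical \defn{strips} numbered~$0,\dots,m$, with~$c_t$ between the strips~$t-1$ and~$t$.

A \defn{pseudoline arrangement} on~$\cN$ is a family of $n$ paths which run along~$\cN$ from left to right and occupy the $n$ levels in each strip. The two pseudolines which reach a commutator either exchange their levels (a \defn{crossing}) or keep them (a \defn{contact}), and each pair of pseudolines is required to cross exactly once. We give the label~$i \in [n]$ to the pseudoline which starts at level~$i$, and hence ends at level~$n+1-i$. We write~$\arr(\cN)$ for the set of these arrangements, and we assume throughout that~$\cN$ is \defn{sorting}, meaning that this set is not empty.

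\begin{definition}[\cite{PilaudSantos}]
Let~$\Lambda \in \arr(\cN)$. Its \defn{contact graph}~$\Lambda^\contact$ is the directed multigraph on~$[n]$ with one arc~$(i,j)$ for each contact with upper pseudoline~$i$ and lower pseudoline~$j$. Its \defn{brick vector}~$\omega(\Lambda) \in \R^n$ records in coordinate~$i$ the number of bricks below the pseudoline~$i$. The convex hull of all brick vectors is the \defn{brick polytope}~$\Omega(\cN)$.
\end{definition}

\begin{example}[A pentagon]\label{exm:pentagon}
Take three levels, with~$c_1,c_3,c_5$ between the two lower ones and~$c_2,c_4$ between the two upper ones. The five arrangements are listed below, where the labels in each strip are read upwards.
$$\begin{array}{c|c|c|c}
\text{crossings} & \text{strips } 0,\dots,5 & \Lambda^\contact & \omega(\Lambda) \\ \hline
c_1,c_2,c_3 & 123 \;\; 213 \;\; 231 \;\; 321 \;\; 321 \;\; 321 & (1,2),\,(2,3) & (3,1,1) \\
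c_1,c_2,c_5 & 123 \;\; 213 \;\; 231 \;\; 231 \;\; 231 \;\; 321 & (3,2),\,(1,3) & (3,0,2) \\
c_1,c_4,c_5 & 123 \;\; 213 \;\; 213 \;\; 213 \;\; 231 \;\; 321 & (3,1),\,(1,2) & (2,0,3) \\
c_3,c_4,c_5 & 123 \;\; 123 \;\; 123 \;\; 213 \;\; 231 \;\; 321 & (2,1),\,(3,2) & (1,1,3) \\
c_2,c_3,c_4 & 123 \;\; 123 \;\; 132 \;\; 312 \;\; 321 \;\; 321 & (2,1),\,(2,3) & (1,3,1)
\end{array}$$
\end{example}

\subsection{Flips}

Let~$c$ be a contact of~$\Lambda$ with arc~$(i,j)$, and let~$x$ be the crossing of the pseudolines~$i$ and~$j$. To \defn{flip}~$c$ is to exchange the labels~$i$ and~$j$ in all strips between~$c$ and~$x$. We denote by~$e_1,\dots,e_n$ the standard basis of~$\R^n$.

\begin{lemma}[\cite{PilaudPocchiola, PilaudSantos}]\label{lem:flip}
This flip produces an arrangement~$\Lambda'$ in which~$c$ is a crossing, $x$ is a contact, and the other commutators keep their types. Moreover, $\omega(\Lambda')-\omega(\Lambda)$ is a positive multiple of~$e_j-e_i$.
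\end{lemma}

\begin{proof}
At~$c$ and at~$x$, the two incident labels are exchanged on one side only, which switches the type. At any other commutator, the exchange applies on both sides or on neither, which keeps the type. Any two pseudolines still cross since their endpoints have not moved, and they cross only once since there are still $\binom{n}{2}$ crossings.

Between~$c$ and~$x$, the pseudoline~$i$ of~$\Lambda$ runs above the pseudoline~$j$. Together with~$c$ and~$x$, they enclose at least one brick. The flip removes the enclosed bricks from the count of~$i$ and adds them to the count of~$j$.
\end{proof}


\section{The cones of the brick polytope}\label{sec:cones}

In this section, we first compare two pseudolines with the same label in two different arrangements. We use this comparison to attach one arrangement to each linear order on~$[n]$, and then prove Theorem~\ref{theo:cones}.

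\subsection{A pseudoline as a barrier}\label{subsec:barrier}

Our main tool is the following observation:

\begin{lemma}\label{lem:barrier}
Let~$\Lambda,\Lambda' \in \arr(\cN)$ and~$i \in [n]$. Assume that each contact of~$\Lambda$ with lower pseudoline~$i$ is also a contact of~$\Lambda'$. Then, in every strip, the pseudoline~$i$ of~$\Lambda'$ is weakly below the pseudoline~$i$ of~$\Lambda$.
\end{lemma}

\begin{proof}
Let~$h_t$ be the level of the pseudoline~$i$ of~$\Lambda$ in the strip~$t$, and let~$S_t$ be the set of labels of the pseudolines of~$\Lambda'$ which occupy the levels~$1,\dots,h_t$ in this strip. Suppose that~$c_t$ connects the levels~$k$ and~$k+1$.
\begin{itemize}
\item If~$h_{t-1} = h_t$, then~$S_{t-1} = S_t$. This is clear if~$h_t \ne k$. If~$h_t = k$, then~$c_t$ is a contact of~$\Lambda$ with lower pseudoline~$i$, and thus a contact of~$\Lambda'$.
\item If~$h_{t-1} \ne h_t$, then~$\{h_{t-1},h_t\} = \{k,k+1\}$. Since~$c_t$ does not affect the set of labels on the first~$k+1$ levels, $S_t$ is obtained from~$S_{t-1}$ by adding or removing a single label.
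\end{itemize}
The second case occurs $n-1$ times, once for each crossing on the pseudoline~$i$ of~$\Lambda$. But
$$S_0 = \{1,\dots,i\} \qquad\text{and}\qquad S_m = \{i,\dots,n\},$$
so each of the $n-1$ labels other than~$i$ has to be added or removed. No step is left to remove~$i$, which therefore belongs to all the sets~$S_t$.
\end{proof}

\begin{example}[A pentagon, continued]
Let~$\Lambda$ be the last arrangement of Example~\ref{exm:pentagon}. Its pseudoline~$2$ is never the lower pseudoline of a contact, so it is the highest possible. Its levels are~$2,2,3,3,2,2$. If~$\Lambda'$ is the third arrangement, the sets~$S_t$ are~$12, 12, 123, 123, 23, 23$: one step lets~$3$ in, and the other lets~$1$ out.
\end{example}

\subsection{Sorted arrangements}\label{subsec:sorted}

Let~$\prec$ be a linear order on~$[n]$. A contact with arc~$(i,j)$ is a \defn{descent} if~$j \prec i$, and an arrangement without descent is \defn{$\prec$-sorted}.

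\begin{proposition}\label{prop:sorted}
There is a unique $\prec$-sorted arrangement~$\Gamma_\prec$ on~$\cN$, and any arrangement can be transformed into~$\Gamma_\prec$ by successive flips of descents.
\end{proposition}

\begin{proof}
Let~$r_i$ be the rank of~$i$ for~$\prec$. By Lemma~\ref{lem:flip}, flipping a descent strictly decreases~$\dotprod{r}{\omega(\cdot)}$. As~$\arr(\cN)$ is finite, such flips lead from any arrangement to a $\prec$-sorted one.

Suppose that~$\Lambda \ne \Lambda'$ are both $\prec$-sorted, and let~$i$ be the first label for~$\prec$ whose pseudolines in~$\Lambda$ and~$\Lambda'$ differ. At a contact~$c$ of~$\Lambda$ with lower pseudoline~$i$, the upper pseudoline precedes~$i$, and is thus the same in~$\Lambda'$. Hence~$c$ is a contact of~$\Lambda'$. By Lemma~\ref{lem:barrier}, the pseudoline~$i$ of~$\Lambda'$ is weakly below that of~$\Lambda$. By symmetry it is also weakly above, a contradiction.
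\end{proof}

\subsection{The cone at a brick vector}\label{subsec:cones}

Recall Farkas' lemma~\cite[Section~1.4]{Ziegler}: a vector lies in the cone generated by a finite set~$X \subset \R^n$ if and only if every linear function which is nonnegative on~$X$ is nonnegative on this vector.

Given~$f \in \R^n$, we call~$f_i$ the \defn{weight} of the pseudoline~$i$. A flip between two pseudolines of equal weight is \defn{neutral}. It preserves~$\dotprod{f}{\omega(\cdot)}$ by Lemma~\ref{lem:flip}. It also preserves the weight found on each level in each strip, so that the contacts between unequal weights stay in place, with the same upper and lower weights.

\begin{proof}[Proof of Theorem~\ref{theo:cones}]
The inclusion~$\supseteq$ is given by Lemma~\ref{lem:flip}. For the other one, let~$f \in \R^n$ satisfy
\begin{equation}\label{eq:monotone}
f_i \le f_j \quad \text{for all arcs } (i,j) \text{ of the contact graph} \tag{$\star$}
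\end{equation}
of~$\Lambda$, and let~$\Lambda' \in \arr(\cN)$. By Farkas' lemma, it is enough to show that ${\dotprod{f}{\omega(\Lambda')} \ge \dotprod{f}{\omega(\Lambda)}}$.

Let~$\prec$ order the labels by increasing weight, with ties broken arbitrarily. Using Proposition~\ref{prop:sorted}, transform both~$\Lambda'$ and~$\Lambda$ into~$\Gamma_\prec$ by flips of descents. A descent~$(i,j)$ satisfies~$f_j \le f_i$, so its flip does not increase~$\dotprod{f}{\omega(\cdot)}$. In an arrangement which satisfies~\eqref{eq:monotone}, this flip is even neutral, and thus preserves~\eqref{eq:monotone}. Hence all the flips from~$\Lambda$ to~$\Gamma_\prec$ are neutral, and
\[
\dotprod{f}{\omega(\Lambda')} \ge \dotprod{f}{\omega(\Gamma_\prec)} = \dotprod{f}{\omega(\Lambda)}. \qedhere
\]
\end{proof}

\subsection{Vertices and faces}\label{subsec:faces}

We conclude with two consequences, both due to Pilaud \& Santos. The first is the characterization of the vertices:

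\begin{corollary}[\cite{PilaudSantos}]
The point~$\omega(\Lambda)$ is a vertex of~$\Omega(\cN)$ exactly when~$\Lambda^\contact$ is acyclic. In this case, no other arrangement has the same brick vector.
\end{corollary}

\begin{proof}
The vectors~$e_j-e_i$ along a directed cycle of~$\Lambda^\contact$ sum to zero. If there is such a cycle, the cone of Theorem~\ref{theo:cones} thus contains a line, and~$\omega(\Lambda)$ is not a vertex.

Otherwise, let~$\prec$ be a linear extension of~$\Lambda^\contact$, with rank vector~$r$. The function~$\dotprod{r}{\cdot}$ is positive on the generators~$e_j-e_i$ of the cone, so~$\omega(\Lambda)$ is its only minimizer on~$\Omega(\cN)$, and is a vertex. An arrangement with this brick vector has no descent, since its flip would decrease the function. It is therefore~$\Gamma_\prec$.
\end{proof}

The second identifies the arrangements which lie on a given face. Observe that Proposition~\ref{prop:sorted} connects any two arrangements on a sorting network by flips, so that we have recovered the connectivity theorem of~\cite{PilaudPocchiola} on the way.

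\begin{corollary}[\cite{PilaudSantos}]
Let~$f \in \R^n$, let~$\Lambda$ minimize~$\dotprod{f}{\omega(\cdot)}$, and let~$\gamma$ be its set of contacts between unequal weights. Then an arrangement minimizes~$\dotprod{f}{\omega(\cdot)}$ if and only if it has a contact at each commutator of~$\gamma$.
\end{corollary}

\begin{proof}
All minimizers satisfy~\eqref{eq:monotone} by Lemma~\ref{lem:flip}. As seen in the proof of Theorem~\ref{theo:cones}, they are joined to one and the same arrangement by neutral flips. They thus all have~$\gamma$ as their set of contacts between unequal weights.

Conversely, the arrangements with contacts at~$\gamma$ are those of the sorting network obtained by erasing~$\gamma$. They can thus be reached from~$\Lambda$ by flipping contacts outside~$\gamma$. In a minimizer, such a flip is neutral, and so it produces another minimizer.
\end{proof}


\end{document}
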